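\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Lg}{\mathcal L_g}
\newcommand{\Mg}{\mathcal M_g}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal gradient estimates for linearized Monge-Amp\`ere]{Optimal exponents in the boundary and global H\"older gradient estimates for the linearized Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal exponent in the boundary H\"older gradient estimate of Le and Savin in the plane. If the Monge-Amp\`ere density lies between $\lambda$ and $\Lambda$, it is $\pi/\arccos\frac{1}{1+K}-2$, where $K=\sqrt{\Lambda/\lambda}$. We also decide when continuity of the density can be dropped from their global $C^{1,\alpha}$ estimate. In the plane this is possible exactly when the right hand side is in $L^p$ with $p>\pi/(2\arctan K^{-1/2})$. In dimensions three and higher even the Lipschitz estimate can fail, with zero right hand side.
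\end{abstract}
\maketitle

\section{Statement of the main results}

This paper concerns the sharp form of the gradient estimates obtained by Le and Savin \cite{LS2} for the linearized Monge-Amp\`ere equation with $L^p$ right hand side and $C^{1,\gamma}$ boundary values. We work under their hypotheses, which we recall first.

The set $\Omega\subset\R^n$ is open and convex, and for some $\rho>0$
\begin{gather}
B_\rho(\rho e_n)\subset\Omega\subset\{x_n>0\}\cap B_{1/\rho},\label{H1}\\
\text{each point of $\p\Omega\cap B_\rho$ is touched by a ball of radius $\rho$ lying in $\Omega$.}\label{H2}
\end{gather}
The potential $\phi\in C^{0,1}(\overline\Omega)\cap C^2(\Omega)$ is convex, with
\begin{equation}\label{H3}
0<\lambda\le\det D^2\phi\le\Lambda\quad\text{in }\Omega,
\end{equation}
and for all $x_0\in\p\Omega\cap B_\rho$ and $x\in\p\Omega$,
\begin{equation}\label{H4}
\rho|x-x_0|^2\le\phi(x)-\phi(x_0)-\nabla\phi(x_0)\cdot(x-x_0)\le\rho^{-1}|x-x_0|^2 .
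\end{equation}
We write $L_\phi u=\Phi^{ij}u_{ij}$, where $\Phi=(\det D^2\phi)(D^2\phi)^{-1}$. Solutions are understood to be continuous up to the boundary and in $W^{2,n}_{loc}$. The sections of $\phi$ are
$$S_\phi(y,h)=\{x\in\overline\Omega:\ \phi(x)<\phi(y)+\nabla\phi(y)\cdot(x-y)+h\},\qquad S_h=S_\phi(0,h).$$
Our results involve the numbers
\begin{equation}\label{exponents}
K=\sqrt{\frac\Lambda\lambda},\qquad
\alpha_*=\frac{\pi}{\arccos\frac1{1+K}}-2,\qquad
p_*=\frac{\pi}{2\arctan K^{-1/2}} .
\end{equation}
For $K=1$ we have $\alpha_*=1$ and $p_*=2$. As $K\to\infty$, $\alpha_*$ decreases like $4/(\pi K)$ and $p_*$ increases like $\pi\sqrt K/2$.

\begin{theorem}\label{thm-bdry}
Let $n=2$ and assume \eqref{H1}--\eqref{H4}. Let $2<p\le\infty$, $0<\gamma\le1$, and suppose that
$$L_\phi u=f\quad\text{in }B_\rho\cap\Omega,\qquad u=\varphi\quad\text{on }B_\rho\cap\p\Omega .$$
Put $\mathcal N=\|u\|_{L^\infty(B_\rho\cap\Omega)}+\|f\|_{L^p(B_\rho\cap\Omega)}+\|\varphi\|_{C^{1,\gamma}(B_\rho\cap\p\Omega)}$ and
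$$\sigma=\min\Big\{\gamma,\,1-\frac2p\Big\},\qquad\alpha=\min\{\sigma,\alpha_*\}.$$
If $\sigma\ne\alpha_*$, then for all $h\le h_0$
\begin{equation}\label{main-est}
\|u-u(0)-\nabla u(0)\cdot x\|_{L^\infty(S_h)}\le C\mathcal N\,(h^{1/2})^{1+\alpha}.
\end{equation}
If $\sigma=\alpha_*$, this holds with an additional factor $|\log h|$. The constants $C,h_0$ depend only on $\rho,\lambda,\Lambda,p,\gamma$.
\end{theorem}

The bound $\alpha\le\sigma$ is already needed for the Laplacian. The bound $\alpha\le\alpha_*$ is needed as well, in every dimension.

\begin{theorem}\label{thm-sharp}
Let $n\ge2$ and $0<\lambda\le\Lambda$. There are $\rho>0$, a domain $\Omega$, smooth potentials $\phi_\e$ satisfying \eqref{H1}--\eqref{H4}, and uniformly bounded solutions of $L_{\phi_\e}u_\e=0$ vanishing on $B_\rho\cap\p\Omega$, for which \eqref{main-est} does not hold uniformly in $\e$ with any $\alpha>\alpha_*$.
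\end{theorem}

In \cite[Theorem 1.1]{LS2}, the estimate \eqref{main-est} is proved in all dimensions for exponents below an unspecified $\alpha_0(n,\rho,\lambda,\Lambda)$, which comes from the Krylov-type argument of \cite{LS1}. The two theorems above identify the best planar exponent. They show that it does not depend on $\rho$ and that it is attained. They also show that, when $\Lambda>\lambda$, an upper restriction on the exponent is unavoidable in all dimensions.

\begin{remark}\label{rem-eucl}
By the Localization Theorem (Theorem \ref{thm-loc} below), $S_h$ contains $\overline\Omega\cap B_{ch^{1/2}/|\log h|}$. So Theorem \ref{thm-bdry} gives $|u-u(0)-\nabla u(0)\cdot x|\le C\mathcal N|x|^{1+\alpha'}$ for every $\alpha'<\alpha$.
\end{remark}

We turn to global estimates. We say that $(\Omega,\phi)$ satisfies the \emph{global hypotheses} if $\Omega\subset B_{1/\rho}$ is convex, \eqref{H3} holds, and \eqref{H2}, \eqref{H4} hold at every point of $\p\Omega$. Under these hypotheses, \cite[Theorem 1.2]{LS2} gives a global $C^{1,\beta}$ estimate for $p>n$, provided that $\det D^2\phi$ is continuous. The interior gradient estimates in \cite{GN,TZ,Cui} and the global $W^{2,p}$ estimates in \cite{LN} also need more than \eqref{H3}, such as continuity or small oscillation of the density.

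Recently Wang and Zhou \cite{WZ} proved a result suggested by the Liouville theorem of Savin \cite{S0}: in the plane, \eqref{H3} alone gives an interior $C^{1,\beta_0}$ estimate for the homogeneous equation, with some $\beta_0(\lambda,\Lambda)>0$ (Theorem \ref{thm-WZ} below). When there is a right hand side, the critical integrability is no longer $p=2$. Set
$$\beta_p=\frac{1-p_*/p}{p_*-1}.$$

\begin{theorem}\label{thm-global}
Let $n=2$.

\noindent{\rm (i)} Assume the global hypotheses, and let $L_\phi u=f$ in $\Omega$, $u=\varphi$ on $\p\Omega$. If $p_*<p\le\infty$, $0<\gamma\le 1$ and $0<\beta<\min\{\gamma,\alpha_*,\beta_p,\beta_0\}$, then
\begin{equation}\label{global-est}
\|u\|_{C^{1,\beta}(\overline\Omega)}\le C\big(\|\varphi\|_{C^{1,\gamma}(\p\Omega)}+\|f\|_{L^p(\Omega)}\big),
\end{equation}
with $C$ depending only on $\rho,\lambda,\Lambda,p,\gamma,\beta$.

\noindent{\rm (ii)} For all $\lambda\le\Lambda$ there is $\rho>0$ for which the following holds. If $p\le p_*$, then no such estimate is true even for $\|\nabla u\|_{L^\infty(\Omega)}$. If $p>p_*$, then \eqref{global-est} fails for $\beta>\min\{\alpha_*,\beta_p\}$.
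\end{theorem}

In higher dimensions neither Theorem \ref{thm-global}(i) nor the interior estimate of \cite{WZ} has an analogue.

\begin{theorem}\label{thm-high}
Let $n\ge3$. There are constants $\rho,\lambda,\Lambda$, an exponent $\beta<1$, and smooth potentials $\phi_\e$ satisfying the global hypotheses in $B_1$, such that the solutions of
$$L_{\phi_\e}u_\e=0\quad\text{in }B_1,\qquad u_\e=x_1x_2\quad\text{on }\p B_1$$
are unbounded in $C^{0,\beta}(B_{1/2})$ as $\e\to0$.
\end{theorem}

For general uniformly elliptic operators in nondivergence form this phenomenon is due to Safonov \cite{Saf}. The point here is that the coefficients are the cofactors of a Hessian.

\begin{remark}
Two exponents remain undetermined. For $n\ge3$ we prove only that the best boundary exponent is at most $\alpha_*$. For $n=2$ we do not find the best value of $\beta_0$. The range of $p$ in Theorem \ref{thm-global} is therefore optimal, but the range of $\beta$ is shown to be optimal (up to the endpoint) only when $\beta_0$ is not the smallest of the four numbers, for instance when $p$ is close to $p_*$.
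\end{remark}

The proof of Theorem \ref{thm-bdry} starts from the partial Legendre transform, applied to this equation by L. Wang \cite{LW}, and from the observation in \cite{WZ} that one derivative of the transformed solution solves an adjoint equation. In place of a Harnack inequality, we test the modulus of this derivative against an explicit singular barrier, whose degree is $-\alpha_*$. Singular solutions of extremal operators in cones go back to Miller \cite{M}; see also \cite{ASS}. The data are then handled by summing homogeneous solutions over scales, as in X.-J. Wang \cite{W2}.

Our extremal coefficients take two values on sectors, like those of Piccinini and Spagnolo \cite{PS}. For coefficients homogeneous of degree zero, the boundary problem is related to the least ratio of the first two eigenvalues of a string, studied in \cite{Ke,MW}. The potentials used for $p_*$ and for Theorem \ref{thm-high} are anisotropically homogeneous, in the manner of \cite{W1}. For the sharp Hessian integrability of planar potentials, where adjoint equations also appear, see \cite{LYYZ}.

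Section \ref{sec-bdry} contains the proof of Theorem \ref{thm-bdry}, and Section \ref{sec-global} that of Theorem \ref{thm-global}(i). The examples are in Section \ref{sec-ex}.

\section{Boundary H\"older gradient estimates}\label{sec-bdry}

In this section and the next, $n=2$, and $c,C$ are positive constants depending only on the quantities listed in the theorem being proved. After dividing $\phi$ by $\sqrt\lambda$ we have $\lambda=1$, $\Lambda=K^2$.

Since $\phi_{11}>0$ and $\Omega$ is convex, the map
$$T(x)=X=(\xi,\eta):=(\phi_1(x),x_2)$$
is a $C^1$ diffeomorphism of $\Omega$ onto an open set. Let $g=(\det D^2\phi)\circ T^{-1}$ on $T(\Omega)$ and $g=1$ elsewhere. If $v=w\circ T$, then $v_1=\phi_{11}w_\xi$ and $v_2=\phi_{12}w_\xi+w_\eta$. Hence
\begin{equation}\label{energy}
\Phi\nabla v\cdot\nabla v=\phi_{11}\,(g\,w_\xi^2+w_\eta^2),\qquad dX=\phi_{11}\,dx .
\end{equation}
For measurable $g$ with $1\le g\le K^2$, define
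$$\Lg w=(gw_\xi)_\xi+w_{\eta\eta},\qquad \Mg W=gW_{\xi\xi}+W_{\eta\eta}.$$
By \eqref{energy}, $\Lg w=0$ weakly if and only if $\operatorname{div}(\Phi\nabla v)=0$ weakly. The matrix $\Phi$ is continuous, positive definite and divergence free. So on small balls the strong solution of a Dirichlet problem for $L_\phi$ is also the weak one, and the last equation means that $v\in W^{2,2}_{loc}$ and $L_\phi v=0$.

We shall build several homogeneous functions in the following way. In the quadrant $\xi,\eta\ge0$ write
$$\eta+i\xi=re^{i\theta},\qquad K^{-1}\xi+i\eta=Re^{i\omega}.$$
If $\theta_0,\omega_0\in(0,\pi/2)$ satisfy
\begin{equation}\label{angles}
\tan\theta_0\,\tan\omega_0=K,
\end{equation}
then the rays $\theta=\theta_0$ and $\omega=\omega_0$ coincide. This ray divides the quadrant into $\Sigma_1=\{\theta\le\theta_0\}$ and $\Sigma_2=\{\omega\le\omega_0\}$. The real and imaginary parts of powers of $re^{i\theta}$ are annihilated by $\mathcal M_1$, and those of powers of $Re^{i\omega}$ by $\mathcal M_{K^2}$.

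If $V$ is homogeneous of degree $d\neq1$ and $V_{\xi\xi}=V_{\eta\eta}=0$ on the ray, then Euler's relations give, on the ray,
\begin{equation}\label{glue}
2\xi\eta V_{\xi\eta}=d(d-1)V,\qquad (d-1)\nabla V=V_{\xi\eta}\,(\eta,\xi).
\end{equation}
Thus two such functions whose values agree on the ray join to form a $C^2$ function.

\begin{lemma}\label{lem-barrier}
There is a positive function $H\in C^2(\{\eta\ge0\}\setminus\{0\})$, homogeneous of degree $-1-\alpha_*$, such that $\Mg(\eta H)\le0$ whenever $1\le g\le K^2$.
\end{lemma}

\begin{proof}
Write $a=\alpha_*$ and take
\begin{equation}\label{angles1}
\omega_0=\frac{\pi}{2+a}=\arccos\frac1{1+K},\qquad\theta_0=\frac{\omega_0}2 .
\end{equation}
Then $\tan\theta_0\tan\omega_0=(1-\cos\omega_0)/\cos\omega_0=K$. Let
$$V=r^{-a}\cos a\theta\ \text{ in }\Sigma_1,\qquad V=\kappa R^{-a}\sin a\omega\ \text{ in }\Sigma_2,$$
with $\kappa>0$ chosen to make $V$ continuous, and extend $V$ evenly in $\xi$. We have
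\begin{align*}
V_{\xi\xi}&=-a(a+1)\,r^{-a-2}\cos((a+2)\theta)\le0&&\text{in }\Sigma_1,\\
V_{\xi\xi}&=\kappa K^{-2}a(a+1)\,R^{-a-2}\sin((a+2)\omega)\ge0&&\text{in }\Sigma_2 .
\end{align*}
Both expressions vanish on the common ray, so $V$ is $C^2$ by \eqref{glue}. Moreover $\Mg V=(g-1)V_{\xi\xi}\le0$ in $\Sigma_1$ and $\Mg V=(g-K^2)V_{\xi\xi}\le0$ in $\Sigma_2$. Finally, $V>0$ for $\eta>0$, and near $\{\eta=0,\ \xi\ne0\}$ the function $V$ is analytic and odd in $\eta$, with $V_\eta>0$. So $H=V/\eta$ has the required properties.
\end{proof}

The next proposition is the core of the argument. We write $B_s^+=B_s\cap\{\eta>0\}$.

\begin{proposition}\label{prop-model}
Let $g$ be measurable with $1\le g\le K^2$. Let $w\in C(\overline{B_1^+})$ be a weak solution of $\Lg w=0$ in $B_1^+$, with $|w|\le1$ and $w=0$ on $\{\eta=0\}$. Then there is $b$ with $|b|\le C$ such that
$$|w-b\eta|\le C|X|^{1+\alpha_*}\quad\text{in }B_1^+ .$$
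Also $|w|\le C\eta$ in $B_{1/2}^+$. Here $C$ depends only on $K$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, applied in half discs of radius $1/2$ centered on $\{\eta=0\}$. Write $a=\alpha_*$.

Reflect $w$ oddly and $g$ evenly in $\eta$, so that $\Lg w=0$ in $B_1$. Replace $g$ by even mollifications, and solve in $B_{9/10}$ with boundary values $w$. These solutions are odd, bounded by $1$, and converge to $w$ in $W^{1,2}$. We may therefore assume that $g$ and $w$ are smooth in $B_{9/10}$.

The function $m=w_\xi$ vanishes on $\{\eta=0\}$ and satisfies $(gm)_{\xi\xi}+m_{\eta\eta}=0$. We claim that
\begin{equation}\label{kato}
\int_{\{\eta>0\}}|m|\,\Mg W\ge0
\end{equation}
for every nonnegative $W\in C^2(\{\eta\ge0\})$ that vanishes on $\{\eta=0\}$ and outside $B_{3/4}$. Indeed, let $G(t)=\sqrt{t^2+\delta^2}-\delta$. Since $G$ is convex,
$$(gG(m))_{\xi\xi}+G(m)_{\eta\eta}\ge g_{\xi\xi}\big(G(m)-mG'(m)\big)\ge-\delta|g_{\xi\xi}|.$$
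Multiply by $W$ and integrate by parts. There are no boundary terms, because $G(m)=W=0$ on $\{\eta=0\}$. Letting $\delta\to0$ gives \eqref{kato}.

For $0<s\le1/2$ put
$$W_s=\eta F(H)=\frac{\eta}{s^{1+a}+1/H},\qquad F(t)=\frac t{1+s^{1+a}t}.$$
Since $1/H$ is homogeneous of degree $1+a>1$, the function $W_s$ is $C^2$ up to the origin. Its $C^2$ norm on $\{1/2\le|X|\le1\}$ is bounded independently of $s$. By Lemma \ref{lem-barrier},
$$\Mg W_s=F'(H)\,\Mg(\eta H)+\eta F''(H)(gH_\xi^2+H_\eta^2)\le\eta F''(H)|\nabla H|^2\le0 .$$
In $B_s^+$ we have $s^{1+a}H\ge c$, hence $F''(H)\le-cs^{-2-2a}H^{-3}$. Also $|\nabla H|\ge H/|X|$ by homogeneity. As $a\le1$, it follows that
$$\Mg W_s\le-c\,\eta\,s^{-2-2a}|X|^{a-1}\le-c\,\eta\,s^{-3-a}\quad\text{in }B_s^+ .$$
Use \eqref{kato} with $W=\zeta W_s$, where $\zeta\in C_c^\infty(B_{3/4})$ is nonnegative and equals $1$ on $B_{1/2}$. Since $\int_{B_{3/4}}|m|\le C$ by the Caccioppoli inequality, we obtain
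\begin{equation}\label{decay}
\int_{B_s^+}\eta\,|w_\xi|\le Cs^{3+a}.
\end{equation}

We now turn \eqref{decay} into a pointwise bound. Let $s\le1/4$ and $Q_s=(-s,s)\times(0,s)$. Choose $\chi\in C_c^\infty(-s,s)$ with $\chi\ge0$, $\int\chi=1$ and $|\chi'|\le Cs^{-2}$. Set $\bar w(\eta)=\int w\chi\,d\xi$. The equation gives $\bar w''=\int gw_\xi\chi'\,d\xi$, so \eqref{decay} yields $\int_0^s t|\bar w''(t)|\,dt\le Cs^{1+a}$. With $b_s=\bar w'(s)$, and since $\bar w(0)=0$,
$$|\bar w(\eta)-b_s\eta|=\Big|\int_0^s\min\{t,\eta\}\,\bar w''(t)\,dt\Big|\le Cs^{1+a}\qquad(0<\eta<s).$$
Moreover $|w-\bar w|\le\int_{-s}^s|w_\xi|\,d\xi$ in $Q_s$. Using \eqref{decay} again, $\int_{Q_s}\eta|w-b_s\eta|\le Cs^{4+a}$. By H\"older's inequality,
$$\int_{Q_s}|w-b_s\eta|^{1/3}\le\Big(\int_{Q_s}\eta|w-b_s\eta|\Big)^{1/3}\Big(\int_{Q_s}\eta^{-1/2}\Big)^{2/3}\le Cs^2\,s^{(1+a)/3}.$$
The function $w-b_s\eta$ is an odd solution in $B_s$. The local boundedness estimate, which is valid for every positive integrability exponent \cite[Theorem 4.1]{HL}, gives
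$$|w-b_s\eta|\le Cs^{1+a}\quad\text{in }B_{s/2}.$$
Consequently $|b_{1/4}|\le C$ and $|b_s-b_{s/2}|\le Cs^a$. The number $b=\lim_j b_{2^{-j}}$ has the stated properties.
\end{proof}

We return to $\phi$, and subtract an affine function so that $\phi(0)=0$, $\nabla\phi(0)=0$. We need the following result of Savin, in the form stated in \cite[Section 3]{LS1}.

\begin{theorem}[Localization Theorem \cite{S1}]\label{thm-loc}
Assume \eqref{H1}--\eqref{H4}. There is $k=k(\rho,\lambda,\Lambda)>0$ such that for $h<k$
$$kE_h\cap\overline\Omega\subset S_h\subset k^{-1}E_h,\qquad E_h=\{(x_1-\tau_hx_2)^2+x_2^2<h\},$$
for some $\tau_h$ with $|\tau_h|\le k^{-1}|\log h|$.
\end{theorem}

The map $T$ does not see the shear $\tau_h$. The next lemma makes this precise for the sets $D_s=\{x\in\Omega:|T(x)|<s\}$.

\begin{lemma}\label{lem-geom}
For $s\le c$:
\begin{enumerate}
\item[(a)] $S_{cs^2}\cap\Omega\subset D_s\subset S_{Cs^2}$;
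\item[(b)] $|x|\le Cs$ and $x_2\le Cs^2$ on $\p\Omega\cap\overline{D_s}$;
\item[(c)] $B_s^+\cap\{\eta>Cs^2\}\subset T(D_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{H1} and \eqref{H4},
\begin{equation}\label{onbdry}
2\rho x_2\le|x|^2\le\rho^{-1}\phi(x)\quad\text{on }\p\Omega .
\end{equation}
For small $h$ the point $z_h=\frac k2h^{1/2}(\tau_h,1)$ lies in $B_\rho(\rho e_2)\cap kE_h$, and hence in $S_h\cap\Omega$.

Let $x\in\Omega$ with $\phi(x)\ge2h$. Either $x_2\ge\frac k2h^{1/2}$, or the segment $(0,z_h]$ contains a point at height $x_2$, and $\phi<h$ at that point. Horizontal chords of $S_{2h}$ have length at most $Ch^{1/2}$, so in the second case convexity gives $|\phi_1(x)|\ge ch^{1/2}$. In both cases $|T(x)|\ge ch^{1/2}$. This proves the second inclusion in (a), and (b) follows from \eqref{onbdry}.

Now let $x\in S_h\cap\Omega$. Then $x_2\le Ch^{1/2}$. We show that $\phi_1(x)\le Ch^{1/2}$; the lower bound is symmetric. From $z_h\in k^{-1}E_{2h}$ we get $|\tau_h-\tau_{2h}|\le C$, so $|\tau_h-\tau_{2^jh}|\le Cj$. Thus $(k^{-1}+1)E_h\subset kE_{Mh}$ for some $M=2^j\le C$. In particular, $\phi<Mh$ on the part of the segment $[x,x+h^{1/2}e_1]$ that lies in $\overline\Omega$.

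If the whole segment lies in $\overline\Omega$, then $\phi_1(x)\le Mh^{1/2}$ by convexity. Otherwise it meets $\p\Omega$ at a point $y\in S_{Mh}$, and $\phi_1(x)\le\phi_1(y)$. By \eqref{onbdry}, $|y|\le Ch^{1/2}$ and $y_2\le Ch$. By \eqref{H4}, used at $0$ and at $y$, the function $z\mapsto\nabla\phi(y)\cdot(z-y)$ is bounded by $C$ on $\p\Omega$, hence on $B_\rho(\rho e_2)$. So $|\nabla\phi(y)|\le C$. Take $z\in\p\Omega$ with $z_1=y_1+h^{1/2}$ and $z_2\le Ch$. Then $\phi(z)\le Ch$ by \eqref{H4}, and
$$h^{1/2}\phi_1(y)\le\phi(z)-\phi(y)-\phi_2(y)(z_2-y_2)\le Ch .$$
This completes the proof of (a).

For (c), let $U=B_s^+\cap\{\eta>Cs^2\}$ with $C$ as in (b). The set $U\cap T(D_s)$ is open, and by (b) it is relatively closed in $U$. By (a) it contains $T(z_{cs^2})$. Since $U$ is connected, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bdry}]
Assume $\mathcal N=1$. After subtracting an affine function, $|u|\le C$ in $B_\rho\cap\Omega$ and $|u|\le C|x|^{1+\gamma}$ on $\p\Omega$ near $0$. Fix $s_0$ small and let $s_j=4^{-j}s_0$. By Lemma \ref{lem-geom}(b),
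\begin{equation}\label{ubdry}
|u|\le Cs_j^{1+\sigma}\quad\text{on }\p\Omega\cap\overline{D_{s_j}} .
\end{equation}
A shear maps $D_s$ into a disc of radius $Cs$, and $\det\Phi\ge1$. The Aleksandrov-Bakelman-Pucci (ABP) estimate and H\"older's inequality therefore give, whenever $|L_\phi v|\le|f|$ in $D_{s_j}$,
\begin{equation}\label{abp}
\sup_{D_{s_j}}v\le\limsup_{x\to\p D_{s_j}}v^++Cs_j^{2-2/p}\le\limsup_{x\to\p D_{s_j}}v^++Cs_j^{1+\sigma}.
\end{equation}

\noindent{\bf Step 1.} We show that for a sufficiently large constant $A$,
\begin{equation}\label{lip}
|u|\le Cx_2+As_j^{1+\sigma}\quad\text{in }D_{s_j},\quad j\ge0.
\end{equation}
Suppose that $u\le a_jx_2+As_j^{1+\sigma}$ in $D_{s_j}$, with $a_j\ge0$. This holds for $j=0$ with $a_0=0$ if $A$ is large. Let $P$ solve $\Lg P=0$ in $B_{s_j}^+$ with continuous boundary values in $[0,1]$, equal to $1$ on the arc and to $0$ on $\{\eta=0,\ |\xi|\le3s_j/4\}$. By Proposition \ref{prop-model}, $0\le P\le C\eta/s_j$ in $B^+_{s_{j+1}}$.

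The function $u-a_jx_2-As_j^{1+\sigma}P\circ T$ is nonpositive on $\p D_{s_j}\cap\Omega$. By \eqref{ubdry} and \eqref{abp}, it is at most $C_1s_j^{1+\sigma}$ in $D_{s_j}$, with $C_1$ independent of $A$. If $A\ge16C_1$, our assumption thus holds for $j+1$, with $a_{j+1}=a_j+CAs_j^\sigma$. The $a_j$ are bounded, and the same argument applies to $-u$. This proves \eqref{lip}. We take $A$ larger than the constant in \eqref{ubdry}.

\smallskip
\noindent{\bf Step 2.} We approximate $u$ by solutions in half discs. The function
$$(\operatorname{sign}u)\,(|u|-As_j^{1+\sigma})^+\quad\text{on }\overline{D_{s_j}}$$
vanishes near $\p\Omega$. Composing it with $T^{-1}$ and extending by zero, we get a continuous function on $\overline{B_{s_j}^+}$, which is bounded by $C\eta$ in view of \eqref{lip}. Let $w_j$ solve $\Lg w_j=0$ in $B_{s_j}^+$ with these boundary values. Since $\Lg\eta=0$,
\begin{equation}\label{wj}
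|w_j|\le C\eta\quad\text{in }B_{s_j}^+ .
\end{equation}
On $\p D_{s_j}\cap\Omega$ we have $|u-w_j\circ T|\le As_j^{1+\sigma}$. At points of $\p D_{s_j}\cap\p\Omega$, the upper limit of $|u-w_j\circ T|$ is at most $Cs_j^{1+\sigma}+Cs_j^2$, by \eqref{ubdry}, \eqref{wj} and Lemma \ref{lem-geom}(b). Since $\sigma\le1$, \eqref{abp} gives
\begin{equation}\label{approx}
|u-w_j\circ T|\le Cs_j^{1+\sigma}\quad\text{in }D_{s_j}.
\end{equation}

\noindent{\bf Step 3.} Let $v_0=w_0$ and $v_j=w_j-w_{j-1}$. Then $|v_j|\le Cs_j^{1+\sigma}$ in $B_{s_j}^+$. On $T(D_{s_j})$ this follows from \eqref{approx}, and elsewhere from \eqref{wj} and Lemma \ref{lem-geom}(c). Proposition \ref{prop-model}, rescaled, provides numbers $b_j$ with
$$|b_j|\le Cs_j^\sigma,\qquad|v_j-b_j\eta|\le Cs_j^{\sigma-\alpha_*}|X|^{1+\alpha_*}\quad\text{in }B_{s_j}^+ .$$
Let $b=\sum_{j\ge0} b_j$. As $w_J=\sum_{j\le J}v_j$, we find from \eqref{approx} that
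$$|u-bx_2|\le Cs_J^{1+\sigma}+Cs_J^{1+\alpha_*}\sum_{j=0}^Js_j^{\sigma-\alpha_*}\quad\text{in }D_{s_J}.$$
The right hand side is at most $Cs_J^{1+\alpha}$ if $\sigma\ne\alpha_*$, and at most $C(J+1)s_J^{1+\alpha}$ if $\sigma=\alpha_*$. Since $D_{s_J}\supset S_{cs_J^2}\cap\Omega$, the estimate follows. As in Remark \ref{rem-eucl}, it implies that $u$ is differentiable at $0$, with $\nabla u(0)=be_2$.
\end{proof}

\section{Global $C^{1,\alpha}$ estimates}\label{sec-global}

Here we prove Theorem \ref{thm-global}(i). Let
$$q=\frac{p_*}{p_*-1}=\frac{\pi}{2\arctan\sqrt K}\in(1,2],\qquad\text{so that}\qquad 1+\beta_p=q\Big(1-\frac1p\Big).$$
In particular $\beta_p\le1-2/p$. We may assume $K>1$. Indeed, the conditions on $p$ and $\beta$ are strict, so $K=1$ can be replaced by a slightly larger number, with $\beta_0$ unchanged.

Recall \cite[Chapter 3]{G} that if $S_\phi(y,h)\Subset\Omega$, then there is an ellipse $E$ centered at $0$ with
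\begin{equation}\label{john}
E\subset S_\phi(y,h)-y\subset CE,\qquad ch\le|E|\le Ch .
\end{equation}
We call $S_1$ \emph{normalized} if $\phi(0)=0$, $\nabla\phi(0)=0$, $S_1\Subset\Omega$ and $B_{c_0}\subset S_1\subset B_{1/c_0}$. Constants may depend on $c_0$.

\begin{theorem}[Wang--Zhou {\cite[Theorem 1.1]{WZ}}]\label{thm-WZ}
Let $n=2$ and assume \eqref{H3}. There is $\beta_0=\beta_0(\lambda,\Lambda)\in(0,1)$ such that, if $S_1$ is normalized and $L_\phi v=0$ in $S_1$, then $\|\nabla v\|_{C^{\beta_0}(S_{1/2})}\le C\|v\|_{L^\infty(S_1)}$.
\end{theorem}

In \cite{WZ} this is stated for smooth $\phi$ and $v$. For $\phi\in C^2$, mollify $\phi$ and solve the new equation in a slightly lower section, with boundary values $v$. The determinants stay in $[\lambda/2,2\Lambda]$, and the solutions converge to $v$ by the ABP estimate.

The threshold $p_*$ comes from the following bound on the width of sections. It amounts to a $C^{1,q-1}$ estimate for $\phi$ at the origin.

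\begin{lemma}\label{lem-width}
If $S_1$ is normalized, then $S_h\supset B_{ch^{1/q}}$ for all $h\le1$.
\end{lemma}

\begin{proof}
If $|x_2|\le c_0/2$, then $\phi(0,x_2)\le1/2$. So $\phi_1$ takes all values in $(-c_0/2,c_0/2)$ on the corresponding horizontal chord of $S_1$, and $T(S_1)\supset B_{c_0/2}$.

The function $y=x_1\circ T^{-1}$ is a $C^1$ weak solution of $\Lg y=0$. Its derivative $m=y_\xi=1/\phi_{11}$ is positive, and $m\,dX=dx$. Testing the equation with $W_\xi$ and using $\int y_\eta W_{\xi\eta}=\int y_\xi W_{\eta\eta}$, we get
\begin{equation}\label{adj}
\int m\,\Mg W=0
\end{equation}
for smooth $W$ compactly supported in $B_{c_0/2}$, and then for such $W$ of class $C^2$.

Take
\begin{equation}\label{angles2}
\theta_0=\omega_0=\frac\pi{2q}=\arctan\sqrt K ,
\end{equation}
which satisfies \eqref{angles}, and let $\nu=2-q\in(0,1)$. Define $V=r^\nu\cos\nu\theta$ in $\Sigma_1$ and $V=\kappa R^\nu\cos\nu\omega$ in $\Sigma_2$, with $\kappa>0$ making $V$ continuous. Extend $V$ evenly in both variables. Then $V>0$ away from $0$, and
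\begin{align*}
V_{\xi\xi}&=\nu(1-\nu)r^{-q}\cos q\theta\ge0&&\text{in }\Sigma_1,\\
V_{\xi\xi}&=-\kappa K^{-2}\nu(1-\nu)R^{-q}\cos q\omega\le0&&\text{in }\Sigma_2 .
\end{align*}
As in Lemma \ref{lem-barrier}, it follows that $V\in C^2(\R^2\setminus\{0\})$ and $\Mg V\ge0$.

Fix a smooth convex nondecreasing function $F$ that is constant near $0$, equals $t$ for large $t$, and has $F''>0$ on $V(\overline{B_1}\setminus B_{1/2})$. Let $W_s=s^\nu F(s^{-\nu}V)$. Then $W_s\in C^2(\R^2)$, $W_s=V$ outside $B_{Cs}$, and
$$\Mg W_s\ge s^{-\nu}F''(s^{-\nu}V)|\nabla V|^2\ge cs^{-q}\,1_{B_s\setminus B_{s/2}} .$$
Insert $W_s$, multiplied by a fixed cutoff function, in \eqref{adj}. For $s\le c$ we get $\int_{B_s\setminus B_{s/2}}m\le Cs^q|S_1|$. Summing over dyadic annuli,
\begin{equation}\label{mass}
|\{x\in S_1:|T(x)|<s\}|\le Cs^q .
\end{equation}
For $s\ge c$ this is trivial.

Let $E\subset S_h$ be the ellipse in \eqref{john}, with semi-axes $l\ge d$. The hypotheses are invariant under rotations, so we may assume that the major axis is horizontal. If $x\in\frac12E$, then $x\pm\frac l2e_1\in E$. Since $0\le\phi\le h$ in $E$, this gives $|\phi_1(x)|\le2h/l\le Cd$. Hence $|T|\le Cd$ on $\frac12E$, and \eqref{mass} yields $ch\le Cd^q$.
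\end{proof}

\begin{proposition}\label{prop-int}
Let $S_1$ be normalized, $p>p_*$ and $0<\beta<\min\{\beta_p,\beta_0\}$. If $L_\phi u=f$ in $S_1$ and $\|u\|_{L^\infty(S_1)}+\|f\|_{L^p(S_1)}\le1$, then there is an affine function $\ell$ with $|\nabla\ell|\le C$ and $|u-\ell|\le C|x|^{1+\beta}$ in $S_1$.
\end{proposition}

\begin{proof}
For $j\ge1$ let $h_j=2^{-j}$ and $t_j=ch_j^{1/q}$, with $c$ so small that $B_{t_j}\subset S_{h_j/2}$. Let $u_j$ solve $L_\phi u_j=0$ in $S_{h_j}$, with $u_j=u$ on the boundary. By \eqref{john} and the ABP estimate,
$$|u-u_j|\le Ch_j^{1-1/p}\le Ct_j^{1+\beta_p}\quad\text{in }S_{h_j}.$$
So $v_1=u_1$ and $v_j=u_j-u_{j-1}$ solve the homogeneous equation in $S_{h_j}$ and are bounded there by $Ct_j^{1+\beta_p}$. A linear map of norm at most $C/t_j$ normalizes $S_{h_j}$. By Theorem \ref{thm-WZ}, the tangent plane $\ell_j$ of $v_j$ at $0$ satisfies
$$|\ell_j(0)|+t_j|\nabla\ell_j|\le Ct_j^{1+\beta_p},\qquad|v_j-\ell_j|\le Ct_j^{\beta_p-\beta_0}|x|^{1+\beta_0}\quad\text{in }B_{t_j}.$$
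With $\ell=\sum_j\ell_j$ we obtain, in $B_{t_J}$,
$$|u-\ell|\le Ct_J^{1+\beta_p}+Ct_J^{1+\beta_0}\sum_{j\le J}t_j^{\beta_p-\beta_0}\le Ct_J^{1+\beta}.$$
Outside $B_{t_1}$ the estimate is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}(i)]
We pass from boundary and interior estimates to a global one through maximal sections, following \cite{LS1,LS2}. Assume $\|\varphi\|_{C^{1,\gamma}}+\|f\|_{L^p}=1$, so that $|u|\le C$ by the ABP estimate. Fix $\beta'$ with $\beta<\beta'<\min\{\gamma,\alpha_*,\beta_p\}$. By Theorem \ref{thm-bdry} and Remark \ref{rem-eucl}, each $x_0\in\p\Omega$ has an affine function $\ell_{x_0}$ with
\begin{equation}\label{bdry-exp}
|\nabla\ell_{x_0}|\le C,\qquad|u-\ell_{x_0}|\le C|x-x_0|^{1+\beta'}\quad\text{in }\overline\Omega .
\end{equation}

Let $y\in\Omega$, $d=\operatorname{dist}(y,\p\Omega)$ and $\delta=1+|\log d|$. Let $S_\phi(y,2h)$ be the largest section centered at $y$ that is contained in $\Omega$, and let $x_0\in\p\Omega$ be a contact point. If $h\le c$, then by \cite[Proposition 3.2]{LS1} we have $h\sim d^2$, and $S_\phi(y,2h)-y$ is comparable to the ellipse $E_{2h}$ given by the Localization Theorem at $x_0$. Thus $|x_0-y|\le Cd\delta$, and there is a matrix $A$ with
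$$\det A=h,\qquad\|A\|\le Cd\delta,\qquad\|A^{-1}\|\le C\delta/d,$$
such that $B_c\subset A^{-1}(S_\phi(y,h)-y)\subset B_C$. If $h\ge c$, the same is true by \eqref{john}, and then $d\sim1$.

Consider $\tilde u(z)=(u-\ell_{x_0})(y+Az)$, together with the potential $h^{-1}\phi(y+Az)$ minus its tangent plane at $0$. The section of height $1$ of this potential is normalized, and in it $|\tilde u|\le C(d\delta)^{1+\beta'}$. The right hand side is $hf(y+Az)$, whose $L^p$ norm is at most $h^{1-1/p}\le Cd^{1+\beta'}$. Proposition \ref{prop-int} gives an affine function $\ell_y$ with
$$|(\ell_y-\ell_{x_0})(y)|\le C(d\delta)^{1+\beta'},\qquad|\nabla\ell_y-\nabla\ell_{x_0}|\le Cd^{\beta'}\delta^3,$$
and, in $S_\phi(y,h)$,
$$|u-\ell_y|\le C(d\delta)^{1+\beta'}\Big(\frac{\delta|x-y|}d\Big)^{1+\beta}\le C|x-y|^{1+\beta}.$$
Outside this section $|x-y|\ge cd/\delta$, and \eqref{bdry-exp} gives
$$|u-\ell_y|\le C(|x-y|+d\delta)^{1+\beta'}+Cd^{\beta'}\delta^3|x-y|\le C|x-y|^{1+\beta}.$$

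So $|u-\ell_y|\le C|x-y|^{1+\beta}$ in $\overline\Omega$ for every $y\in\overline\Omega$, and $\nabla u(y)=\nabla\ell_y$ is bounded. Given $y,y'\in\overline\Omega$, compare $\ell_y$ and $\ell_{y'}$ on a disc of radius $c|y-y'|$ contained in $\Omega\cap B_{|y-y'|}(y)$. This gives $|\nabla u(y)-\nabla u(y')|\le C|y-y'|^\beta$.
\end{proof}

\section{Counterexamples}\label{sec-ex}

Throughout this section $\e>0$ is small, and all constants are independent of $\e$. Multiplying the potential by a constant, we may take $\lambda=1$, $\Lambda=K^2$ in the first two proofs.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Take $\theta_0,\omega_0$ as in \eqref{angles1}, and put $t=\tan\theta_0$ and $\mu=1+\alpha_*$. Let $G_0(s)=\frac12(s^+)^2$. Let $G_\e$ be smooth and zero for $s\le0$, with $0\le G_\e''\le1$ and $G''_\e=1$ for $s\ge\e$. For $\e\ge0$ and $x_n\ge0$ define
$$\phi_\e=\frac{|x|^2}2+\frac{K^2-1}{1+t^2}\big[G_\e(x_1-tx_n)+G_\e(-x_1-tx_n)\big].$$
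At each point at most one term in the bracket is nonzero. So $D^2\phi_\e$ has $n-1$ eigenvalues equal to $1$, and the last one lies in $[1,K^2]$. Thus \eqref{H1}--\eqref{H4} hold, uniformly in $\e$, in any smooth bounded convex domain with $B_1^+\subset\Omega\subset\{x_n>0\}$. The sections $S_h$ are comparable to half balls of radius $h^{1/2}$.

Let $n=2$. The map $T$ of $\phi_0$ is a piecewise linear homeomorphism of the half plane, equal to the identity on $\{|x_1|\le tx_2\}$. The corresponding coefficient $g$ is even in $\xi$, and equals $1$ in $\Sigma_1$ and $K^2$ in $\Sigma_2$. Define
\begin{align*}
w&=r^\mu\sin\mu\theta,& w^*&=r^\mu\cos\mu\theta&&\text{in }\Sigma_1,\\
w&=\kappa R^\mu\sin\mu\omega,& w^*&=-\kappa KR^\mu\cos\mu\omega&&\text{in }\Sigma_2,
\end{align*}
with $\kappa>0$ making $w$ continuous. Extend $w$ oddly and $w^*$ evenly in $\xi$. In each sector $w^*_\eta=gw_\xi$ and $w^*_\xi=-w_\eta$. Since $\mu\theta_0=\frac\pi2-\theta_0$ and $\mu\omega_0=\pi-\omega_0$, the two values of $w^*/w$ on the common ray are $\tan\theta_0$ and $K\cot\omega_0$. These agree by \eqref{angles}. Hence $w^*$ is continuous, and $\Lg w=0$ weakly.

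By \eqref{energy}, $u_0=w\circ T$ is a locally Lipschitz weak solution of $\operatorname{div}(\Phi_0\nabla u_0)=0$. It is nonzero, homogeneous of degree $1+\alpha_*$, and vanishes on $\{x_2=0\}$. For $n>2$ we regard $u_0$ as a function of $(x_1,x_n)$, and the same statements hold.

Let $L_{\phi_\e}u_\e=0$ in $\Omega$, with $u_\e=u_0$ on $\p\Omega$. The matrices $\Phi_\e$ are uniformly elliptic and converge to $\Phi_0$ almost everywhere, so $u_\e\to u_0$ in $W^{1,2}(\Omega)$. A uniform estimate \eqref{main-est} with $\alpha>\alpha_*$ would give $|u_0-b\cdot x|\le C|x|^{1+\alpha}$ near $0$, for some vector $b$. By homogeneity this forces $b=0$ and $u_0\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}(ii)]
The preceding example satisfies the global hypotheses. Across the rays $|x_1|=tx_2$, with normal $\mathbf n$, both $\Phi_0\mathbf n$ and $\Phi_0\mathbf n\cdot\nabla u_0$ are continuous. So $u_0$ is locally $C^{1,1}$ away from $0$, and $u_0|_{\p\Omega}\in C^{1,1}$. This rules out $\beta>\alpha_*$.

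For the remaining assertions take $\theta_0=\omega_0$ as in \eqref{angles2}, and set
$$\psi=-r^q\cos q\theta\ \text{ in }\Sigma_1,\qquad\psi=\kappa R^q\cos q\omega\ \text{ in }\Sigma_2 .$$
Both pieces vanish on the common ray, with nonzero gradients pointing into $\Sigma_2$. Choose $\kappa>0$ so that $\psi$ is $C^1$, and extend $\psi$ evenly in both variables. The derivative $\psi_{\xi\xi}$ is a positive multiple of $r^{q-2}\cos((2-q)\theta)$ in $\Sigma_1$, and of $R^{q-2}\cos((2-q)\omega)$ in $\Sigma_2$. So $\psi\in W^{2,1}_{loc}$ and, almost everywhere,
$$\psi_{\xi\xi}\sim|X|^{q-2},\qquad|D^2\psi|\le C|X|^{q-2},\qquad\psi_{\xi\xi}\le-\psi_{\eta\eta}\le K^2\psi_{\xi\xi}.$$
Let $\psi^\e$ be a radial mollification of $\psi$ at scale $\e$, with a constant subtracted so that $\psi^\e(0)=0$. The last pair of inequalities is linear, so it is preserved. With $\varrho=|X|+\e$ we have
$$m:=\psi^\e_{\xi\xi}\sim\varrho^{q-2},\qquad|D^2\psi^\e|\le C\varrho^{q-2},\qquad|\nabla\psi^\e|\le C\varrho^{q-1}.$$

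Define $\phi_\e(x)=\sup_\xi\,(x_1\xi-\psi^\e(\xi,x_2))$. This function is smooth and convex, and its map $T$ is the inverse of $X\mapsto(\psi^\e_\xi,\eta)$. Moreover $dx=m\,dX$ and
$$\det D^2\phi_\e=-\psi^\e_{\eta\eta}/m\in[1,K^2].$$
For $1/2\le|x|\le1$ we have $\varrho\sim1$, so there $cI\le D^2\phi_\e\le CI$, and $\phi_\e$, $\nabla\phi_\e$ are bounded. Together with convexity, this gives the global hypotheses in $\Omega=B_1$.

Let $P=\phi_\e+\e^q$. In the variables $X$,
$$P=\e^q+\xi\psi^\e_\xi-\psi^\e=\e^q+\int_0^\xi s\,m(s,\eta)\,ds-\psi^\e(0,\eta).$$
It follows that $P\sim\varrho^q$ and $|\nabla_XP|\le C\varrho^{q-1}$. By \eqref{energy} and its polarization, $\Phi\nabla P\cdot\nabla P\le C\varrho^q$ and $|\Phi\nabla P\cdot e_2|\le C\varrho$. For $u_\e=x_2G(P)$ we compute
$$f_\e:=L_{\phi_\e}u_\e=x_2\big(2G'\det D^2\phi_\e+G''\,\Phi\nabla P\cdot\nabla P\big)+2G'\,\Phi\nabla P\cdot e_2,$$
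so that $|f_\e|\le C\varrho\,(|G'(P)|+P|G''(P)|)$. For both choices of $G$ below, $u_\e|_{\p B_1}$ is bounded in $C^{1,1}$.

First let $G(s)=\log\log(M/s)$, with $M$ large. Since $(q-1)p_*=q$,
$$\int_{B_1}|f_\e|^{p_*}\,dx\le C\int_{|X|\le C}\frac{dX}{\varrho^2\,(1+|\log\varrho|)^{p_*}}\le C .$$
On the other hand, $\p_2u_\e(0)=G(\e^q)\to\infty$. This settles the case $p\le p_*$.

Next let $p>p_*$ and $\beta>\beta_p$. Choose $\beta'\in(\beta_p,\beta)$ and $G(s)=s^{\beta'/q}$. Then $|f_\e|\le C\varrho^{1-q+\beta'}$. This is bounded in $L^p(m\,dX)$, because $\beta'>q-1-q/p$. However, $\p_2u_\e(0)\to0$ and $u_\e(0,x_2)\ge cx_2^{1+\beta'}$ for $x_2>0$. So $u_\e$ is unbounded in $C^{1,\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-high}]
We construct a potential whose sections are thin in the $x_n$ direction, and a solution that decays more slowly on these sections than $x_n$ does. Write $x=(x',x_n)$ and $r=|x'|$. Fix an integer $N\ge4(n-1)$ such that $n-2$ divides $N-1$, and set
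$$a=\frac{2(n-1-1/N)}{n-2},\qquad b=a-\frac1N,\qquad\mu=a-\frac2N .$$
Then $2<\mu<b<a<4$, the number $aN$ is an even integer, and
\begin{equation}\label{mu}
(n-2)\mu-2(n-1)=-\frac{2(n-1)}N\ge-\frac12 .
\end{equation}
We prove the theorem for any $\beta\in(\mu/b,1)$.

\smallskip
\noindent{\bf Step 1: the potentials.} For $\e\ge0$ and $\zeta\in\R$ let
$$\varrho=(r^2+\e^2+\zeta^{2N})^{1/2},\qquad\chi(x',\zeta)=\varrho^a-\delta\,\zeta^2\varrho^{a-2/N}-B\zeta^{aN}.$$
Since $\zeta^2\le\varrho^{2/N}$,
$$\frac{\chi_r}r=a\varrho^{a-2}(1+O(\delta)),\qquad\chi_{rr}=a\varrho^{a-2}\Big(1+(a-2)\frac{r^2}{\varrho^2}+O(\delta)\Big).$$
Fix $\delta>0$ so small that both quantities are comparable to $\varrho^{a-2}$, and that $\kappa:=r\chi_{rr}/\chi_r\le4$.

The function $\chi$ is homogeneous of degree $a$ when $r,\e$ have weight $1$ and $\zeta$ has weight $1/N$. On the compact set $\{\varrho=1\}$, the first two terms contribute $2\delta$ to $-\chi_{\zeta\zeta}$ at $\zeta=0$. The last term contributes a positive multiple of $B\zeta^{aN-2}$. So for $B$ large, $-\chi_{\zeta\zeta}\sim\varrho^{a-2/N}$ everywhere.

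Define the convex function
$$\phi_\e(x)=\sup_\zeta\,\big(\chi(x',\zeta)+x_n\zeta\big).$$
The supremum is attained where $x_n=-\chi_\zeta$. For $\e>0$, $\phi_\e$ is smooth; $\phi_0$ is smooth away from $0$; and $\phi_\e\to\phi_0$ in $C^\infty_{loc}(\R^n\setminus\{0\})$. We have $\p_{nn}\phi_\e=-1/\chi_{\zeta\zeta}$, and the Schur complement of this entry in $D^2\phi_\e$ is $D^2_{x'}\chi$. Therefore
$$\det D^2\phi_\e=\frac{\chi_{rr}(\chi_r/r)^{n-2}}{-\chi_{\zeta\zeta}}\sim\varrho^{(n-2)a-2(n-1)+2/N}=1 .$$
Also $cI\le D^2\phi_\e\le CI$ for $1/2\le|x|\le1$. As before, the global hypotheses hold in $B_1$ uniformly in $\e$. The formula for the Schur complement shows further that if $v=v(x')$, then $L_{\phi_\e}v$ is a positive multiple of
\begin{equation}\label{reduced}
v_{rr}+\kappa\,(\Delta_{x'}v-v_{rr})\qquad(r>0).
\end{equation}

\noindent{\bf Step 2: a lower bound.} Let $v=r^{\mu-2}x_1x_2$. Then \eqref{reduced} equals
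$$\big[\mu(\mu-1)+\kappa\big((n-2)\mu-2(n-1)\big)\big]\,v/r^2 .$$
The bracket is positive, by \eqref{mu}, $\mu>2$ and $\kappa\le4$. By uniqueness, $u_\e$ is odd in $x_1$ and in $x_2$. The maximum principle in $B_1\cap\{x_1>0,\ x_2>0\}$ gives $u_\e\ge r^{\mu-2}x_1x_2$ in this set.

\smallskip
\noindent{\bf Step 3: blow-up.} Suppose that $u_\e$ stays bounded in $C^{0,\beta}(B_{1/2})$ along a sequence $\e\to0$. A subsequence converges to some $u\in C^{0,\beta}(B_{1/2})$, which is odd in $x_1$ and in $x_2$ and solves $L_{\phi_0}u=0$ away from $0$. Let
$$Q_t=\{r<t,\ |x_n|<t^b\},\qquad M(t)=\sup_{Q_t}|u|.$$
By Step 2, $M(t)\ge t^\mu/2$. Hence there are $t_j\to0$ with $M(t_j/2)\ge2^{-\mu-1}M(t_j)$, since otherwise $M(t)=O(t^{\mu+1})$. Put
$$U_j(x)=u(t_jx',t_j^bx_n)/M(t_j).$$
Since $\phi_0(tx',t^bx_n)=t^a\phi_0(x)$, we have $L_{\phi_0}U_j=0$ in $Q_1\setminus\{0\}$. Moreover $|U_j|\le1$ in $Q_1$ and $\sup_{Q_{1/2}}|U_j|\ge2^{-\mu-1}$.

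The oscillation of $U_j$ on vertical segments in $Q_1$ is at most $Ct_j^{\beta b-\mu}$, which tends to $0$. So, for large $j$, $|U_j|\ge2^{-\mu-2}$ somewhere on $\{r\le1/2,\ x_n=1/2\}$. By interior estimates, a subsequence converges in $C^2_{loc}(Q_1\setminus\{0\})$ to a solution $U\not\equiv0$ that depends only on $x'$.

For $\e=0$ and fixed $r>0$, $\kappa$ is an analytic function of $\zeta$. It equals $a-1>1$ at $\zeta=0$ and tends to $1$ as $\zeta\to\infty$. Thus $\kappa$ is not constant on any vertical segment with $r>0$. Since \eqref{reduced} vanishes for $v=U$, we conclude that $U_{rr}=0$ and $\Delta_{x'}U=0$. A harmonic function in a ball that is affine along each radius is affine. As $U$ is odd in $x_1$ and in $x_2$, it vanishes identically. This contradiction completes the proof.
\end{proof}

\end{document}
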